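\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\saw}{\operatorname{saw}}
\newcommand{\tri}{\operatorname{tri}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tav}[1]{\overline{\langle #1\rangle}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\aPr}{\overline{\Pr}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}

\begin{frontmatter}
\title{The Minority Game: long-time behaviour and volatility without ergodic assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effective-agent dynamics of the batch minority game is rewritten without memory and analysed with no assumption of stationarity or finite response. The accepted persistent solution is proved throughout the ergodic phase. For a large ratio $d$ of information dimension to number of agents, the non-persistent correlations and the long-time volatility are also determined. In the standard game $\sigma^2=1-\sqrt{8/\pi}\,d^{-3/2}+o(d^{-3/2})$, so the term $-1/d$ predicted by the usual approximations is absent.
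\end{abstract}
\end{frontmatter}

Dynamical mean-field theory trades a large frustrated and disordered system for one degree of freedom with memory and coloured noise. The reduced problem is seldom soluble. Its long-time behaviour is normally extracted by postulating a stationary state, and without detailed balance even this usually gives only persistent quantities. The minority game \cite{CZ} is a standard example. As Sherrington's review \cite{S} makes clear, its persistent order parameters rest on ergodic assumptions, and its main observable, the volatility, is unsolved even when these are granted. In this paper we remove the assumptions throughout the ergodic phase and obtain the volatility when the information dimension is large.

Each of $N$ agents holds two fixed random strategies, which assign a bid $\pm1$ to each of $D=dN$ values of a common piece of information. An agent's two bids for a given value agree with probability $\rho\in(0,1)$, the standard game having $\rho=1/2$. Strategies earn points for opposing the total bid, and the one played is selected by the sign $s=\sgn p$ of the point difference, with $\sgn0=1$. In the batch game each update is averaged over the information. We draw the initial differences independently from any fixed bounded distribution, which covers both {\em tabula rasa} and biased starts.

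Our starting point is the $N\to\infty$ description of Heimel and Coolen \cite{HC}, extended to general $\rho$ by Galla and Sherrington \cite{GS}:
\begin{gather}
p(t+1)=p(t)-d\sum_{t'\le t}(1+G)^{-1}_{tt'}s(t')+\sqrt d\,\eta(t),\label{eff}\\
\av{\eta(t)\eta(t')}=[(1+G)^{-1}(\kappa^2E+C)(1+G^T)^{-1}]_{tt'}.\label{noise}
\end{gather}
Here $\eta$ is centred and Gaussian, $E_{tt'}=1$, $\kappa^2=\rho/(1-\rho)$ and $C_{tt'}=\av{s(t)s(t')}$, while $G_{tt'}$ is the response of $\av{s(t)}$ to a field added to (\ref{eff}) at time $t'$. The volatility $\sigma^2$ is the long-time average of $(1-\rho)\av{\eta(t)^2}$, and random trading gives $\sigma^2=1$.

Write $\ep=d^{-1/2}$, $\cl_Y(y)=\max(-Y,\min(y,Y))$ and $\cl=\cl_1$. If one assumes stationarity, finite integrated response and weak long-term memory \cite{HC,GS}, or replica symmetry \cite{CMZ}, the persistent correlation $Q$, the fraction $\varphi$ of unfrozen agents and the susceptibility $\chi$ obey
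\begin{equation}\label{static}
Q=\av{\cl(\ep g)^2},\qquad \varphi=\Pr(|\ep g|<1),\qquad \chi=\varphi/(d-\varphi),
\end{equation}
with $g$ a centred Gaussian of variance $\kappa^2+Q$. The ergodic phase $d>d_c$ is the region $d>\varphi$. The volatility is customarily approximated by neglecting non-persistent effects, which gives
\begin{equation}\label{approx}
\sigma^2\approx(1-\rho)\Big[\frac{\kappa^2+Q}{(1+\chi)^2}+1-Q\Big]=1-\frac{2\rho}{d}+O(d^{-2}),
\end{equation}
or a variant with $1-\varphi$ in place of $Q$ and the same expansion. Galla and Sherrington \cite{GS} found that this approach fails for strongly anti-correlated strategies, linked the failure to oscillations, and gave bounds and an approximation for $\rho=0$. Exact volatilities are known for spherical modifications of the game \cite{sph}, and general rigorous mean-field theorems \cite{Y,CCM,Han} cover bounded or slowly growing times. We know of no exact result for the leading departure of the long-time volatility of (\ref{eff}) from random trading.

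We shall prove that (\ref{static}) describes the time averages for all $d>d_c$, and that as $d\to\infty$
\begin{equation}\label{main}
\sigma^2=1+\frac{2(1-2\rho)}{d}-4\sqrt{\frac{2\rho(1-\rho)}{\pi}}\;d^{-3/2}+O(d^{-3/2-1/50}).
\end{equation}
The long-time limit is taken first, at fixed $d$. We do not assume that it exists. An overbar will denote the limit of the running means $T^{-1}\sum_{t<T}$ along a fixed free ultrafilter. No estimate depends on this choice, so the results hold for upper and lower limits alike.

We begin by eliminating the memory. Take a probability space carrying $p(0)$ and independent standard Gaussians $z,z_1,z_2,\dots$, with norms $\|f\|=\av{f^2}^{1/2}$ and $\|f\|_1=\av{|f|}$. Let $\Pi$ project $L^2$ onto the closed linear span $\cG$ of these Gaussians, and let $V$ be the isometry sending an orthonormal basis of $L^2$ to $z_1,z_2,\dots$. Then $V^*V=1$, $V^*z=0$ and $V^*\Pi=V^*$. Representing a random matrix by a Gaussian part and an adjoint reaction part is an idea we take from \cite{Y,JP}. Put
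\begin{equation}\label{K}
K=1-\ep(V+V^*)+\ep^2\Pi\ \ge\ (1-\ep V)(1-\ep V^*),
\end{equation}
and define, with $x(0)=p(0)/d$, $s=\sgn x$ and $\Delta x(t)=x(t+1)-x(t)$,
\begin{equation}\label{markov}
\eta=\kappa z+Vs-\ep\Pi s,\qquad \Delta x=\ep\eta-V^*\eta=\ep\kappa z-Ks.
\end{equation}

Then $p=dx$ solves (\ref{eff}) and (\ref{noise}). Indeed, suppose it does so up to time $t$, so that $s(t)$ is a function of $p(0)$ and the earlier $\eta$'s. Gaussian integration by parts gives $\ep\Pi s(t)=(G\eta)(t)$. Thus $(1+G)\eta=\kappa z+Vs$, whose covariance is $\kappa^2E+C$. Applying $V^*$ gives $V^*\eta=(1+G)^{-1}s$, and (\ref{markov}) becomes (\ref{eff}). The response is well defined because $C$ stays positive definite: by induction $\eta(t-1)$ has a component independent of the past, so $s(t)$ is not a function of the earlier spins.

This form makes the persistent behaviour accessible. Let $d>\varphi$. The map $g\mapsto\kappa z+V\cl(\ep g)$ preserves the sphere $\|g\|^2=\kappa^2+Q$ in $\cG$. Expansion in Hermite polynomials, with $1-c^k\le k(1-c)$ for $|c|\le1$, shows that it contracts distances there by a factor $\ep\sqrt\varphi<1$, as in Bolthausen's construction for spin glasses \cite{B}. Let $g$ be the fixed point, $m=\cl(\ep g)$ and $F=\{|\ep g|<1\}$. Since $\Pi m=\ep\varphi g$, $V^*g=m$ and $1-\ep^2\varphi=(1+\chi)^{-1}$,
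\[
\lambda\equiv\ep\kappa z-Km=(\ep g-m)/(1+\chi).
\]
This vanishes on $F$ and has the sign of $m=\pm1$ elsewhere. Put $S(t)=\sum_{t'<t}s(t')$, $u=tm-S$ and $\delta=\Delta u=m-s$, so that $x=x(0)+t\lambda+Ku$. Then
\[
\Delta\av{uKu}=2\av{(x-x(0)-t\lambda)\delta}+\av{\delta K\delta}.
\]
Pointwise, $x\delta\le-(1-|m|)|x|$ and $\lambda\delta=|\lambda\delta|$. Summing over time gives
\begin{equation}\label{energy}
\av{u(T)Ku(T)}+2\sum_{t<T}\av{(1-|m|)|x(t)|+t|\lambda\delta(t)|}\le4(\|x(0)\|+\|K\|)\,T.
\end{equation}
Partial summation yields $\av{|\lambda u(t)|}=O(\log t)$. Since $|u|\le2t$ and $\lambda\ne0$ almost surely off $F$, it follows that $\|u1_{F^c}\|=o(t)$. Every unit $g'\in\cG$ has $\av{g'^21_F}\le\varphi$, so $\|\Pi(u1_F)\|\le\sqrt\varphi\,\|u1_F\|$. By (\ref{K}) and (\ref{energy}),
\[
(1-\ep\sqrt\varphi)\|u1_F\|\le\|(1-\ep V^*)u\|+(1+\ep)\|u1_{F^c}\|=o(t).
\]

{\em Hence, for every $d>d_c$ and every start, $S(t)/t\to m$ and $p(t)/t\to d\lambda$ in mean square, and the running mean of $\eta$ tends to $g/(1+\chi)$. In particular $T^{-2}\sum_{t,t'<T}C_{tt'}\to Q$, and the point differences grow linearly for a fraction $1-\varphi$ of the agents. No ergodic assumption is needed.}

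From now on $\ep$ is small. The sign $\lesssim$ hides constants depending only on $\rho$ and the law of $p(0)$. We write $a\prec\ep^c$, or $a=O_\prec(\ep^c)$, if $a=O(\ep^{c'})$ for every $c'<c$, and call $a$ negligible if this holds for all $c$. Time-averaged probabilities are written $\aPr$, and $\tn f=\tav{f(t)^2}^{1/2}$. Put $\Lambda=\log(1/\ep)$ and $Y=\exp\Lambda^2$, so that $1/Y$ is negligible. Splitting a unit Gaussian at modulus $3\Lambda$ gives, for any event $\mathcal E$,
\begin{equation}\label{gauss}
\begin{split}
\|\Pi(f1_{\mathcal E})\|^2&\lesssim\|f\|^2(\Lambda^2\Pr(\mathcal E)+Y^{-3}),\\
\|\Pi f\|&\lesssim\Lambda\|f\|_1+Y^{-3}\qquad\mbox{if }|f|\le2.
\end{split}
\end{equation}

Frozen and nearly frozen agents are now exponentially rare, but over unlimited times they cannot simply be ignored. With $R(t)=\min(|x(t)|,t-|S(t)|)$, the two facts we need about them are
\begin{equation}\label{tails}
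\aPr(|x|>Y)\ \mbox{is negligible},\qquad \tav{\log^2(2+R)}\lesssim1.
\end{equation}
Let $\omega=||\ep g|-1|$, so that $\Pr(\omega<y)\lesssim y$. Splitting at $\omega=y^{-1/2}$ in (\ref{energy}) bounds the running means of $\Pr(F,\,|x|>y)$ by $O(y^{-1/2})$. This proves the first statement, and the second on $F$.

Off $F$ we show that switching eventually stops. Put $v=(1-\ep V^*)u$, $\Gamma=Ku-v\in\cG$ and $n=u-(1+\chi)v$. Then $V^*\Gamma=-\ep v$, $\|u\|^2\lesssim t$ and
\[
u=f-(1+\chi)\Gamma1_F+n1_F,\qquad f=u1_{F^c}+(1+\chi)(Ku)1_F.
\]
Apply $\ep V^*$, noting that $\Pi(\Gamma1_F)-\varphi\Gamma$ is a multiple of $g$ and that $\chi=(1+\chi)\ep^2\varphi$. The terms in $v$ cancel, leaving $n=\ep V^*f+cm+\ep V^*(n1_F)$ with a number $c=O(\sqrt t)$. Since $V^*(m1_F)$ is a multiple of $m$, iteration gives $n=c'm+n'$ with $|c'|\lesssim\sqrt t$ and
\[
\|n'\|^2\lesssim\|\Pi f\|^2\lesssim\|f\|_1\|f\|,
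\]
the last step by H\"older's inequality. For $t\le2T$ we have $\|f\|\lesssim\sqrt T$, and splitting at $\omega=T^{-1/3}$ gives $\|f\|_1\lesssim T^{1/3}(\av{\omega|f|}+1)$. By (\ref{energy}), $\sum_{t\le2T}\av{\omega|f|}\lesssim T\log T$. Therefore $\sum_{t\le2T}\|n'\|^2\lesssim T^{11/6}\log T$.

Now $x=x(0)+t\lambda+\Gamma+(u-n)/(1+\chi)$, and $mu\ge0$ off $F$. For large $T$, an agent off $F$ with $\omega>T^{-1/20}$ can thus have $s(t)\ne m$ at some $t\in[T,2T]$ only if $|\Gamma|+|n'|\gtrsim T^{19/20}$ at that time. By the Gaussian tail and Chebyshev's inequality, this has probability $O(T^{-1/15}\log T)$. Adding the agents with smaller $\omega$ and summing over dyadic $T$, we find that the last time with $s\ne m$ has tail $O(T^{-1/20})$. So does $t-|S(t)|$, which proves (\ref{tails}).

To reach the non-persistent behaviour we change variables. Let $B=(1-\ep V^*)^{-1}=1+\ep BV^*$. By (\ref{markov}), $s=BV^*\eta$, and therefore $B\Delta x=\ep\eta-(1-\ep^2)s$. Define
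\[
\tilde X=\frac{B\cl_Y(x)}{1-\ep^2},\quad r=\ep V^*\tilde X,\quad X=\frac{x}{1-\ep^2}+r,\quad \zeta=\frac{\ep\eta}{1-\ep^2},
\]
so that $\tilde X=X$ where $|x|\le Y$. The dynamics becomes, exactly,
\begin{equation}\label{sd}
X(t+1)=X(t)-s(t)+\zeta(t)+w(t),\qquad s=\sgn(X-r),
\end{equation}
with $\|\zeta(t)\|\lesssim\ep$ and $w=-\ep BV^*\Delta(x-\cl_Yx)/(1-\ep^2)$. The increment $\Delta(x-\cl_Yx)$ is bounded by $|\Delta x|$ and vanishes unless $|x|>Y$ at one of the two times. By (\ref{gauss}) and (\ref{tails}) its projection on $\cG$ is negligible, and so is
\begin{equation}\label{w}
\tn w^2\lesssim\ep^2\Lambda^2\,\aPr(|x|>Y)+Y^{-3}.
\end{equation}
Equation (\ref{sd}) is a sigma-delta modulator with a weak Gaussian input and a displaced threshold. Such maps, and the related herding dynamics, are commonly studied by reduction to a rotation \cite{TG,CW}, and we do the same. The work lies in controlling the displacement $r$ for all time.

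First, $X$ rarely leaves $[-2,2)$. Let $L=\min((|X|-\frac32)_+,Y)$, let $\hat r=r1_{|r|\ge1/8}$, and put $k=|\zeta|+|w|$. Consider the quantity $\Delta\Psi(|X|)+L^2/4$, where $\Psi(y)=\int_0^y\min((y'-\frac54)_+,Y)^2dy'$. If $k>1/8$ it is $O(Y^2k^2)$. If $k\le1/8$ and $|r|\ge\max(|X|,1/8)$ it is $O(\hat r^2)$. In the remaining case $|X(t+1)|\le\max(|X(t)|-\frac78,\frac54)$, so it is at most zero. Since $\Psi\ge0$, the time average of $\av{\Delta\Psi}$ is non-negative. Thus, up to a negligible Gaussian tail, $\tn L^2\lesssim\tn{\hat r}^2+Y^2\tn w^2$. But $Y^2\aPr(|x|>Y)\lesssim\tn L^2+\tn{\hat r}^2$, so (\ref{w}) lets us absorb the last term:
\begin{equation}\label{load}
\tn L\lesssim\tn{\hat r}+\mbox{negligible}.
\end{equation}

Second, the phase $X\bmod2$ is uniform and independent of the Gaussian variables. Put $Z_\tau(t)=\sum_{0\le j<\tau}\zeta(t+j)$. Up to the accumulated $w$,
\begin{equation}\label{rot}
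X(t+\tau)\equiv X(t)+\tau+Z_\tau(t)\pmod2.
\end{equation}
Moreover $\av{z\eta}\ge\kappa-\ep$, so $\|Z_\tau-Z_{\tau'}\|\ge\kappa\ep|\tau-\tau'|/2$. Take an integer $l\ne0$ and any $y(t)\in\cG$ with $\|y(t)\|\le y_0$. Choose numbers $c_t$ of unit modulus that make $c_t\av{\exp i(\pi lX(t)+y(t))}$ non-negative. Average this over $M$ consecutive times, insert (\ref{rot}), and remove the initial phase by the Cauchy--Schwarz inequality. What remains is a double sum of Gaussian characteristic functions, bounded by
\[
M^{-2}\sum_{\tau,\tau'<M}\exp\big[-\tfrac12(\kappa\ep|\tau-\tau'|-2y_0)_+^2\big]\lesssim\frac{1+y_0}{\ep M}.
\]
Consequently
\begin{equation}\label{phase}
\overline{|\av{\exp i(\pi lX+y)}|}\lesssim\sqrt{(1+y_0)/(\ep M)}+|l|M\tn w.
\end{equation}
Since $M$ may be any power of $1/\ep$, this is negligible when $l$ and $y_0$ are polynomial in $1/\ep$.

Now take a test function, possibly time-dependent, of $X\bmod2$ and a fixed number of such Gaussians, with size and Lipschitz constant polynomial in $1/\ep$. After the Gaussian tails are cut off, it can be approximated to any power of $\ep$ by polynomially many Fourier modes. In its expectation we may therefore replace $X\bmod2$ by an independent uniform variable, with an error whose modulus has negligible time average. The step functions used below are covered by bracketing them between Lipschitz functions.

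Third, we bound $r$. Let $\saw X=(X\bmod2)-1\in[-1,1)$, which equals $X-\sgn X$ on $[-2,2)$. Define
\[
e=\tilde X-s,\qquad b=\sgn X-s,\qquad r'(t)=r(t)-\ep^2s(t-1).
\]
Pointwise $|e-\saw X-b|\lesssim L+|\hat r|$ and $|\hat r|\lesssim|r'|$. By (\ref{phase}), $\tn{\Pi\saw X}$ is negligible. By (\ref{sd}),
\begin{equation}\label{PX}
\Pi\tilde X(t)=\zeta(t-1)+\Pi e(t-1)+\mbox{negligible}.
\end{equation}
As $V^*\zeta=\ep s+O(\ep^2)$ in norm, this gives $\tn{r'}\lesssim\ep^3+\ep q$, where $q=\tn{\Pi e}$ is finite because of the truncation. On the other hand, $b\ne0$ requires $|X|\le|r|$. Uniformity of the phase and Chebyshev's inequality bound its probability by $\ep^2+y+\|r'(t)\|^2/y^2$, up to a negligible error. Choosing $y=\|r'(t)\|^{2/3}$ and using (\ref{gauss}) and (\ref{load}), we obtain
\[
q\lesssim\Lambda\ep^2+\Lambda(\ep q)^{2/3}+\ep q.
\]
This forces $q\lesssim\Lambda^3\ep^2$, and so
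\begin{equation}\label{boot}
\begin{gathered}
\tn{\Pi e}\prec\ep^2,\qquad \aPr(b\ne0)\prec\ep^2,\qquad\aPr(|X|>\tfrac74)\prec\ep^6,\\
\tn{r'}\prec\ep^3,\qquad\tn{e-\saw X-b}\prec\ep^3.
\end{gathered}
\end{equation}
In what follows, errors in random variables are measured in $\tn\cdot$.

We can now compute $C(\tau)=\overline{C_{t+\tau,t}}$. Outside an event of averaged probability $O_\prec(\ep^2)$, and up to a negligible shift, $s(t)=\sgn X(t)$ and $X(t)=\theta+\zeta(t-1)$, where $\theta=\saw X(t-1)$ is uniform. An agent then repeats its choice, $s(t+1)=s(t)$, precisely when $\theta+\zeta(t-1)+\zeta(t)$ leaves $[-1,1)$. This has probability $\|\zeta(t-1)+\zeta(t)\|/\sqrt{2\pi}=O(\ep)$. It follows that
\begin{equation}\label{alt}
\begin{gathered}
\tn{s(t-1)+s(t)}^2\lesssim\ep,\\
\zeta(t-1)+\zeta(t)=2\kappa\ep z+\ep V(s(t-1)+s(t))+O(\ep^2).
\end{gathered}
\end{equation}
The two main terms are orthogonal, so the norm has time average $2\kappa\ep+O(\ep^2)$, and
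\begin{equation}\label{C1}
C(1)=-1+2\kappa\ep\sqrt{2/\pi}+O_\prec(\ep^2).
\end{equation}

For a general lag we use $s(t)=\sgn\theta$, which fails with probability $O_\prec(\ep)$. Then (\ref{rot}) gives $C(\tau)=(-1)^\tau\tav{\tri Z_\tau}+O_\prec(\ep)$, where $\tri$ has period $2$ and equals $1-|y|$ on $[-1,1]$. Summing (\ref{sd}) shows that a sum of $\tau$ consecutive spins is $O(1+\ep\tau)$, so $Z_\tau=\kappa\ep\tau z+O(\ep+\ep^2\tau)$ by (\ref{markov}). We may therefore replace $Z_\tau$ by $\kappa\ep\tau z$ when $\tau\le\Lambda/\ep$. For larger $\tau$ both give a negligible mean of $\tri$. The Fourier series of $\tri$ completes the calculation.

{\em Hence, uniformly for lags up to any fixed power of $d$,}
\begin{equation}\label{corr}
C(\tau)=(-1)^\tau\frac8{\pi^2}\sum_{l=1,3,5,\dots}\frac1{l^2}\exp\Big(-\frac{\pi^2l^2\kappa^2\tau^2}{2d}\Big)+O_\prec(d^{-1/2}).
\end{equation}
{\em The agents alternate between their strategies, and the oscillation dephases over a time of order $\sqrt d/\kappa$.}

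We turn to the volatility. Since $s=\tilde X-e$, eqn.~(\ref{PX}) gives
\begin{equation}\label{Ps}
\Pi s(t)=\zeta(t-1)+\Pi e(t-1)-\Pi e(t)+\mbox{negligible}.
\end{equation}
Thus $\tn{\Pi s}\lesssim\ep$ and $\zeta=\ep(\kappa z+Vs)+O(\ep^3)$. Squaring $\eta=\kappa z+Vs-\ep\Pi s$ and shifting time in one term, we find
\begin{equation}\label{vol}
\frac{\sigma^2}{1-\rho}=1+\kappa^2-2\ep^2(\kappa^2+C(1))-2\ep\,\tav{e(t)\,V(s(t+1)-s(t))}+O(\ep^4).
\end{equation}
By (\ref{boot}) the term containing $e$ is $O_\prec(\ep^3)$, which already establishes the coefficient of $1/d$ in (\ref{main}). For the standard game that coefficient vanishes, and more is needed. By (\ref{boot}) and (\ref{alt}), the last average in (\ref{vol}) equals $2\tav{b(t)Vs(t-1)}+O_\prec(\ep^{5/2})$. It remains to prove
\begin{equation}\label{goal}
\tav{b(t)\,Vs(t-1)}\prec\ep^{2.05}.
\end{equation}

The obstacle is that $r'$, although small in mean square, might be concentrated on just those agents who are near their threshold. We exclude this by returning to finite $N$, where the state of the market carries too little information to single them out. Bounding a bias by a mutual information in this way follows \cite{RZ}.

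Let $A$ be a $D\times N$ matrix of independent centred Gaussians of variance $1/D$, and $\Omega$ an independent standard Gaussian vector. Consider the game with Gaussian strategies,
\[
x(t)=x(0)+ta-K_NS(t),\qquad K_N=A^TA,\qquad a=\ep\kappa A^T\Omega.
\]
We use Yang's Master Theorem \cite{Y}, in its form for rectangular matrices. It applies to any fixed finite family of vectors built from independent Gaussian initial vectors by multiplication by $A$ or $A^T$ and by polynomially bounded coordinatewise maps, which need not be continuous. It states that coordinate averages of polynomially bounded functions of these vectors converge almost surely to expectations over limiting random variables. In our notation its rule for these variables is that $A$ acts as $\ep U+\ep^2U'^*$ and $A^T$ as $U'+\ep^{-1}U^*$. Here $U$ and $U'$ are isometries into centred Gaussians independent of the initial data, and the adjoints are the reaction terms after integration by parts. Setting $V=-U'U$ and $z=U'\Omega$, we see that $K_N$ acts as $K$ and that the limit of this game is (\ref{markov}).

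Fix
\[
\gamma=\ep^{1.9},\qquad\gamma_1=\ep^{1.35},\qquad T=\lceil\ep^{-1.2}\rceil.
\]
Let the $\nu_i$ be uniform on $[-1,1]$ and independent of each other and of the game. For a late time $t_0$, blur the drive to $a'=a+\gamma\nu/t_0$ and put $\mathcal D=(A,x(0),a',S(t_0))$. We claim that the mutual information $I$ between $\nu$ and $\mathcal D$ satisfies
\begin{equation}\label{info}
\overline{\limsup\nolimits_NI/N}\prec\ep,
\end{equation}
the average being over $t_0$. Given $A$, the vector $a$ is Gaussian with covariance $\ep^2\kappa^2K_N$, and the mean trace of $K_N^{-1}$ is $O(N)$. So $(A,x(0),a')$ carries information $O(N\gamma^2/\ep^2t_0^2)$ about $\nu$, which does not contribute to (\ref{info}). It suffices to bound the conditional entropy of $S(t_0)$, and we do so by describing this vector in two stages. We use the elementary fact that an integer $j$, non-zero with probability $\pi_0$, has entropy $O(\pi_0\log(2/\pi_0)+\av{1_{j\ne0}\log(2+|j|)})$.

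For each agent with $|x_i(t_0)|>Y$, record $\lfloor x_i\rfloor$ if $|x_i|\le t_0-|S_i|$, and otherwise record $t_0-|S_i|$ and $\sgn S_i$. By (\ref{tails}) and Cauchy--Schwarz, this record has negligible entropy per agent. Let $\Phi$ be the set of agents whose $S_i$ was not recorded. Since $K_NS=x(0)+t_0a'-\gamma\nu-x$, the restriction of $S$ to $\Phi$ is a known vector minus $[(K_N)_{\Phi\Phi}]^{-1}f$. Here $f_i=x_i+\gamma\nu_i$ if $|x_i|\le Y$, $|f_i|\le2$ otherwise, and $f=0$ off $\Phi$.

In the limit, (\ref{sd}) and (\ref{boot}) give $f=\saw X+b+\zeta+O(\gamma)$, with the right side taken at $t_0-1$. Almost surely $\|K_N-1\|\le3\ep$ for large $N$, so on $\Phi$ the unknown vector is $f+(1-K_N)f+O(\ep^2)$. Since $\Pi\saw X$ is negligible, it has the form
\[
\saw X+b+(\mbox{a Gaussian of norm }O(\ep))+O(\gamma).
\]
By uniformity of the phase and (\ref{boot}), this lies in $(-1,1)$ for all but a fraction $O_\prec(\ep)$ of agents. Wherever it does, $S_i$ is recovered by rounding to the nearest integer with the parity of $t_0$. The corrections to this rounding have mean square $O(1)$, and so have entropy $O_\prec(\ep)$ per agent by Jensen's inequality. All the integers involved may be taken to be $O(t_0)$, so exchangeability and bounded convergence turn these empirical bounds into bounds on single-agent entropies. This proves (\ref{info}).

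For $t_0\le t\le t_0+T$ put $\gamma(t)=\gamma t/t_0$ and $x'(t)=x(0)+ta'-K_NS(t)$. Then $s_i=\sgn(x_i'-\gamma(t)\nu_i)$, so this stretch of trajectory is a function of $\mathcal D$ and $\nu$. Call agent $i$ exposed at $t$ if $|x_i'(t)|\le\gamma(t)$. For $t>t_0$ consider the terms
\begin{equation}\label{terms}
\xi_i(t)\,\big[s_i(t)-\cl(x_i'(t)/\gamma(t))\big],\qquad \xi(t)=\cl_\Lambda\big((1-K_N)s(t-1)/\ep\big),
\end{equation}
which vanish unless $i$ is exposed. Let $W$ be the sum of those terms at which an agent is exposed for the first time in $[t_0,t_0+T]$, and $\mathcal N$ their number.

If $\nu$ were independent of $\mathcal D$, we could reveal each $\nu_i$ at its first exposure, and these terms would be martingale differences. Hoeffding's lemma would then bound the mean of $\exp(\beta W-\beta^2\Lambda^2\mathcal N/2)$ by $1$ for every real $\beta$. The true law has relative entropy $I$ with respect to this product law. The Donsker--Varadhan inequality therefore gives $\beta\av W\le I+\beta^2\Lambda^2\av{\mathcal N}/2$, whence
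\[
|\av W|\le\Lambda\sqrt{2I\av{\mathcal N}}.
\]
For large $t_0$, exposure implies $|x|\le3\gamma$, and hence either $|X|\le5\gamma$ or $|r|>\gamma$. These events have averaged probabilities $O(\gamma)$ and $O_\prec(\ep^6/\gamma^2)=O_\prec(\ep^{2.2})$. By (\ref{info}), $W$ thus contributes $O_\prec(\sqrt{\ep\gamma/T})=O_\prec(\ep^{2.05})$ per agent and step.

Repeated exposures have frequency at most
\[
\aPr(|r|>\gamma)+T\,\aPr(|r|>\gamma_1)+\sum_{\tau=1}^T\aPr\big(|X(t)|\le5\gamma,\ |X(t-\tau)|\le2\gamma_1\big).
\]
The density of $Z_\tau\bmod2$ is $O(1+1/\ep\tau)$. By (\ref{rot}) and (\ref{phase}) each summand is therefore $O(\gamma\gamma_1(1+1/\ep\tau))$, and the total is $O_\prec(\ep^{2.2}+T\ep^6/\gamma_1^2+T\gamma\gamma_1)=O_\prec(\ep^{2.05})$.

We now let $N\to\infty$ in (\ref{terms}), average over $t_0$ and integrate out $\nu$. Let $h(y)$ be the mean over $\nu$ of $\cl((1-\ep^2)y/\gamma+\nu)$. It is odd, has Lipschitz constant at most $1/\gamma$, and equals $\sgn y$ for $|y|\ge3\gamma$. We have shown that $\tav{\xi\,[s-h(X-r)]}\prec\ep^{2.05}$. By (\ref{K}) and (\ref{Ps}), the argument of $\cl_\Lambda$ in $\xi(t)$ is $Vs(t-1)+\ep s(t-2)+O_\prec(\ep^2)$. The square bracket is bounded and is non-zero with probability $O(\gamma)$. Replacing $\xi$ by $Vs(t-1)$ therefore costs only $O_\prec(\ep\gamma+\ep^2\sqrt\gamma)$, and
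\begin{equation}\label{smooth}
\tav{b\,Vs(t-1)}=\tav{[\sgn X-h(X-r)]\,Vs(t-1)}+O_\prec(\ep^{2.05}).
\end{equation}

The threshold has now been smoothed, and we can simplify $r$. By (\ref{gauss}) it is enough to estimate the changes in $h$ in time-averaged $\|\cdot\|_1$. Dropping $r'$ changes $h$ by at most $\gamma^{-1}|r'|1_{|X|\le5\gamma}+2\cdot1_{|r'|>\gamma}$, at a cost $O_\prec(\ep^3\gamma^{-1/2}+\ep^{2.2})=O_\prec(\ep^{2.05})$.

Next we replace $\ep^2s(t-1)$ by $\ep^2\sgn z$. This changes $h$ by at most $2\ep^2/\gamma$, and only where $|X(t)|\le5\gamma$. On that event, suppose that $|X(t-2)|\le7/4$, that $|r(t-2)|\le\ep^{3/2}$, and that $\zeta(t-2)+\zeta(t-1)$ has the sign of $z$ and modulus between $3\ep^{3/2}$ and $1/8$. Apart from the negligible effect of $w$, two steps of (\ref{sd}) force $s(t-2)+s(t-1)=0$ and $s(t-2)=-\sgn z$. Then $s(t-1)=\sgn z$ and nothing changes. By (\ref{phase}), (\ref{boot}) and (\ref{alt}), the probability that $|X(t)|\le5\gamma$ and one of these suppositions fails is $O_\prec(\ep^3+\gamma\sqrt\ep)$. The replacement thus costs $O_\prec(\ep^{5/2})$.

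We are left with $\sgn X-h(X-\ep^2\sgn z)$, which agrees with its $2$-periodic extension unless $|X|>7/4$. Since $h$ is odd, its average over a uniform phase is $\ep^2\sgn z$. But $Vs(t-1)$ is centred and independent of $z$, so the resulting contribution to (\ref{smooth}) is zero. This proves (\ref{goal}). Substituting (\ref{C1}) in (\ref{vol}) now gives (\ref{main}), with remainder $O_\prec(\ep^{3.05})$.

{\em Hence (\ref{main}) holds for every $\rho\in(0,1)$ and every bounded start. In particular, the standard batch game has}
\[
\sigma^2=1-\sqrt{8/\pi}\;d^{-3/2}+O(d^{-3/2-1/50}).
\]
{\em For sufficiently large $d$, the agents do better than random traders if $\rho\ge1/2$ and worse if $\rho<1/2$. The approximation (\ref{approx}) misses a term $2(1-\rho)/d$ for every $\rho$.}

The mechanism can be read from (\ref{Ps}), which says that to leading order $G$ acts on the noise as a delay of one step with strength $1/d$. A fraction $\rho$ of the variance of the total bid is static, and the delayed reaction reduces it by the relative amount $2/d$. The remaining fraction $1-\rho$ alternates in sign, so the same reaction amplifies it by $2/d$. Approximation (\ref{approx}) keeps only the first effect. In the standard game the two cancel, and the gain over random trading comes from the occasional repeated choices counted in (\ref{C1}).

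Thus the effective-agent ensemble can be controlled for all time, including non-persistent quantities, without postulating a stationary state. The solution is still not complete. Equations (\ref{main}) and (\ref{corr}) are asymptotic in $d$, and we have not sought the best error exponents. The limit $N\to\infty$ is taken first, as in \cite{S}, and neither $\rho=0$ nor the on-line game is covered. A closed form for the volatility at fixed $d$, and the behaviour below $d_c$, remain open.

\end{document}
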